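\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\clog}[1]{\lceil \log_2 #1\rceil}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\EEX}{\hspace*{\fill}$\Diamond$}

\title{The Krohn-Rhodes Theorem \\ and Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  We prove the Krohn-Rhodes theorem, including the condition that the
  simple groups divide the given monoid, by one explicit construction.
  A state is encoded by choosing a point in each subset of the state
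  set, and it is recovered by deleting chosen points until only one is
  left. The proof needs neither a recursion on the monoid nor the
  tiles and heights of the holonomy method.
\end{abstract}

\section{Introduction}

The Krohn-Rhodes theorem~\cite{KR65} is the prime decomposition theorem
for finite semigroups and automata. It says that a finite
transformation monoid $(X,M)$ can be simulated by a wreath product of
flip-flops and simple groups, and that only simple groups dividing $M$
are needed. Many applications rest on the last clause. For example, if
no non-trivial group divides $M$, then flip-flops suffice, and this
leads to Sch\"utzenberger's characterization of the star-free
languages~\cite{Sch65}.

Three lines of argument in the literature are relevant here. The first
is recursive. Krohn, Rhodes and Tilson~\cite{KRT68} split a semigroup
into a left ideal and a subsemigroup, and they treat separately the
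semigroups which do not split; see also~\cite{Esi00,MT69}. A
particularly short recursive proof is due to Diekert, Kufleitner and
Steinberg~\cite{DKS12}. They pick a generator $c$, construct a new
monoid on $cMc\cup\{c\}$, the local divisor, and recurse both on this
monoid and on the submonoid generated by the other generators, which
acts on an enlarged state set.

The second line is Zeiger's method~\cite{Zei67}, which Eilenberg
developed into the holonomy theorem~\cite{Eil76}. A state is
approximated by smaller and smaller images $Xm$. The decomposition is
efficient, but it requires considerable bookkeeping. The images are
ordered by subduction, given heights and covered by tiles, and chains
of different lengths have to be aligned with the levels of the wreath
product. Egri-Nagy and Nehaniv~\cite{EN15} give a streamlined account,
in which states are lifted to maximal chains.

The third line is the easiest. One keeps track of a state in which the
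automaton is \emph{not}. This takes only permutations and constant
maps, and it leaves one state fewer to consider. The argument is in
Ginzburg's book~\cite{Gin68}; see Kern~\cite{Ker16} and the
``$n(n-1)$ method'' of~\cite{EN24} for recent versions. It proves only
a weak form of the theorem, since the groups it produces need not
divide $M$.

We show that a small change makes the third argument prove the full
theorem. The change is borrowed from the second: mutually reachable
subsets are identified with a common representative, on which $M$
induces a permutation group. Both ingredients are thus known, and the
closest earlier works are~\cite{Gin68} and~\cite{EN15}. Our
contribution is to combine them on the lattice of \emph{all} subsets,
where the bookkeeping disappears. The maximal proper subsets of a set
are the complements of its points, all maximal chains have the same
length, and every tuple of coordinates encodes a state. Unlike the
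recursive proofs, the construction never leaves the given action. We
obtain the theorem in the form of~\cite[Theorem~4.1]{DKS12}, that is,
for strong division and for actions which need not be faithful, and we
improve the bound on the number of factors given there.

The idea is as follows. Choose a point in every subset of $X$ with at
least two elements. Start from $X$, delete its chosen point, delete the
chosen point of what is left, and so on. The survivor is the encoded
state. To apply $a\in M$, we run the old and the new deletion process
side by side, making sure that $a$ maps the old set $B$ into the new
set $C$. If $a$ misses a point of $C$, we delete such a point.
Otherwise $a$ is a bijection from $B$ to $C$, and we delete the image
of the point deleted from $B$. In terms of storage, this last step is a
permutation only if $M$ can also map $C$ back onto $B$. In all other
cases it merely copies a value from one place to another, and no group
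is involved.

\section{Preliminaries}\label{sec:prelim}

Sections~\ref{sec:tm} to~\ref{sec:const} fix notation and record
standard facts. Two of these are proved in the appendix, so that no
result from the literature is needed. Section~\ref{sec:choice}
prepares the construction. All sets and monoids are finite.

\subsection{Transformation monoids}\label{sec:tm}

A \emph{transformation monoid} $(X,M)$ consists of a nonempty set $X$
and a monoid $M$ acting on it from the right. It is \emph{faithful} if
different elements of $M$ act differently; in this case we treat them
as maps on $X$. Products of such maps are read from left to right. The
action extends to subsets by $Bm=\{xm \mid x\in B\}$. We write $(M,M)$
for the faithful action of $M$ on itself by right multiplication.

\subsection{Wreath products}

Let $(Z_1,N_1),\dots,(Z_r,N_r)$ be faithful, and let
$Z=Z_1\times\dots\times Z_r$. We refer to the coordinates of $Z$ as
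\emph{registers}. A map $z\mapsto z'$ on $Z$ is a \emph{cascade} if
\[
  z_i' = z_i\cdot f_i(z_1,\dots,z_{i-1}) \qquad (1\le i\le r)
\]
for some functions $f_i$ with values in $N_i$. In words, once the
earlier registers are fixed, register $i$ is transformed by an element
of $N_i$. The cascades form a monoid acting faithfully on $Z$. This is
the usual iterated \emph{wreath product}
\[
  (Z_r,N_r)\wr\dots\wr(Z_1,N_1),
\]
in which the earliest register is written last. For $r=0$ it is the
trivial monoid acting on one point.

\subsection{Divisors}

A monoid \emph{divides} $M$ if it is a homomorphic image of a submonoid
of $M$. This relation is transitive.

Let $(X,M)$ and $(Y,N)$ be transformation monoids, and let
$\varphi\colon Y\to X$ be surjective. An element $\hat a\in N$
\emph{covers} $a\in M$ if $\varphi(y\hat a)=\varphi(y)a$ for all
$y\in Y$. If every $a\in M$ has a cover, then $\varphi$ is a
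\emph{covering} and $(X,M)$ \emph{is covered by} $(Y,N)$. Coverings can
be composed. Following~\cite{DKS12}, we say that $(X,M)$ \emph{strongly
divides} $(Y,N)$ if there are a surjection $\varphi\colon Y\to X$, a
submonoid $N'$ of $N$ and a surjective homomorphism
$\psi\colon N'\to M$ such that each $b\in N'$ covers $\psi(b)$.

\begin{lemma}\label{lem:faithful}
  If $(X,M)$ is faithful and covered by $(Y,N)$, then it strongly
  divides $(Y,N)$.
\end{lemma}

\begin{proof}
  Let $N'$ consist of all covers. Since $\varphi$ is onto and $(X,M)$
  is faithful, each $b\in N'$ covers exactly one element $\psi(b)$. The
  identity covers the identity, and a product of covers is a cover of
  the product. So $N'$ is a submonoid and $\psi$ is a homomorphism onto
  $M$.
\end{proof}

\begin{lemma}\label{lem:subst}
  Suppose that $(X,M)$ is covered by a wreath product $W$, and that one
  factor of $W$ is covered by a wreath product $V$. Then $(X,M)$ is
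  covered by the wreath product obtained from $W$ by substituting the
  factors of $V$ for that factor.
\end{lemma}

\subsection{Constants}\label{sec:const}

For a group $G$ of permutations of a nonempty set $R$, we write
$\ov{(R,G)}$ for the faithful transformation monoid on $R$ which
consists of $G$ and all constant maps. The \emph{flip-flop}
$(\{0,1\},U_2)$ is the case where $R=\{0,1\}$ and $G$ is trivial.

\begin{lemma}\label{lem:const}
  $\ov{(R,G)}$ is covered by a wreath product of $\clog{\abs R}$
  flip-flops and at most $\log_2\abs G$ factors $(S,S)$, where each $S$
  is a non-trivial simple group dividing $G$.
\end{lemma}

\subsection{Choice functions}\label{sec:choice}

Fix a transformation monoid $(X,M)$. For $B\subseteq X$ let
$\Orb(B)=\{Bm\mid m\in M\}$. Two subsets $B$ and $C$ are
\emph{equivalent} if $\Orb(B)=\Orb(C)$, that is, if each is an image of
the other. Equivalent sets have the same size. Let $K_1,\dots,K_r$ be
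the equivalence classes of the subsets with at least two elements,
numbered so that the pairs $(\abs B,\abs{\Orb(B)})$ are
lexicographically non-increasing. In particular, larger sets come
first.

Pick a representative $R_i\in K_i$. The elements of $M$ which map $R_i$
onto itself form a submonoid. The permutations they induce on $R_i$
form a group $G_i$, which therefore divides $M$. For each $B\in K_i$
pick $u_B\in M$ with $R_iu_B=B$, and let $\beta_B\colon R_i\to B$ be
the bijection induced by $u_B$.

\begin{lemma}\label{lem:classes}
  Let $B\in K_j$ and $C\in K_i$, and suppose that $Ba=C$ with $a\in M$.
  Then either $j<i$, or $j=i$ and the map
  $x\mapsto x\beta_B\,a\,\beta_C^{-1}$ on $R_i$ belongs to $G_i$.
\end{lemma}

\begin{proof}
  We have $\abs C\le\abs B$ and $\Orb(C)\subseteq\Orb(B)$. If $j\ne i$,
  the inclusion is strict, and so $j<i$. If $j=i$, take $v\in M$ with
  $Cv=R_i$. Then $u_Bav$ and $u_Cv$ induce permutations $g,h\in G_i$.
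  The point $y=x\beta_B\,a\,\beta_C^{-1}$ satisfies
  $yh=xu_Bav=xg$, so the map in question is $gh^{-1}$.
\end{proof}

Let $Z=R_1\times\dots\times R_r$. Each $z\in Z$ defines a \emph{choice
function} on the subsets with at least two elements: it chooses the
point
\[
  z[B]=z_i\beta_B\in B \qquad\text{for } B\in K_i.
\]
Thus all sets in one class share one register. We call $\abs{R_i}$ the
\emph{size} of register $i$.

\section{A decomposition using choice functions}\label{sec:main}

The next theorem is the heart of the proof. We keep the notation of
Section~\ref{sec:choice}.

\begin{theorem}\label{thm:main}
  Every finite transformation monoid $(X,M)$ is covered by
  \[
    \ov{(R_r,G_r)}\wr\dots\wr\ov{(R_1,G_1)}.
  \]
\end{theorem}

\begin{proof}
  Let $n=\abs X$. For $z\in Z$ put
  \[
    B_n=X,\qquad B_{k-1}=B_k\setminus\{z[B_k]\}\quad(k=n,\dots,2),
  \]
  and let $\varphi(z)$ be the only point of $B_1$. Note that
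  $\abs{B_k}=k$ and that $B_k$ depends only on the registers of size
  greater than $k$. Each deletion consults a different register, and
  this register can choose any point of the current set. So any point
  can be made to survive, and $\varphi\colon Z\to X$ is onto.

  \medskip\noindent\emph{The cover.}
  Fix $a\in M$ and a linear order on $X$. Given $z$, we define $z'$ by
  setting its registers in order of decreasing size, in such a way that
  the sets $B_k'$ belonging to $z'$ satisfy
  \begin{equation}\label{eq:inv}
    B_k\,a\subseteq B_k'.
  \end{equation}
  This holds for $k=n$. Let $k\ge2$, and suppose that the registers of
  size greater than $k$ have been set and that \eqref{eq:inv} holds for
  $k$. Write $B=B_k$ and $C=B_k'$, let $K_i$ be the class of $C$, and
  put
  \[
    p=\begin{cases}
      z[B]\,a & \text{if } Ba=C,\\
      \min(C\setminus Ba) & \text{otherwise.}
    \end{cases}
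  \]
  Set $z_i'=p\beta_C^{-1}$, so that $z'[C]=p$, and leave the other
  registers of size $k$ unchanged. No point of $B\setminus\{z[B]\}$ is
  mapped to $p$ by $a$. In the first case this is because
  $\abs B=\abs C$ makes $a$ injective on $B$, and in the second case it
  is because $p\notin Ba$. Hence \eqref{eq:inv} holds for $k-1$. At
  $k=1$ we arrive at $\varphi(z)a=\varphi(z')$.

  \medskip\noindent\emph{The map $z\mapsto z'$ is a cascade.}
  The step for $k$ reads only old registers of size at least $k$ and
  the results of previous steps. So $B_k'$, like $B_k$, is determined
  by the old registers of size greater than $k$. Now consider a
  register of size $k$, and fix the old contents of all earlier
  registers. These include all registers of greater size, so $B$, $C$
  and $i$ are fixed. Unless the register under consideration is
  register $i$, it is transformed by the identity. For register $i$,
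  let $K_j$ be the class of $B$. By Lemma~\ref{lem:classes} there are
  three cases.
  \begin{itemize}
  \item $Ba\ne C$. Then $z_i'=\min(C\setminus Ba)\,\beta_C^{-1}$ is a
    constant.
  \item $Ba=C$ and $j<i$. Then $z_i'=z_j\,\beta_B\,a\,\beta_C^{-1}$ is
    a constant, because $z_j$ has been fixed.
  \item $Ba=C$ and $j=i$. Then $z_i'=z_i\,\beta_B\,a\,\beta_C^{-1}$,
    and $\beta_B\,a\,\beta_C^{-1}\in G_i$.
  \end{itemize}
  Hence $z\mapsto z'$ lies in the wreath product, and it covers $a$.
\end{proof}

\begin{example}
  Let $T_n$ be the monoid of all maps on $[n]=\{1,\dots,n\}$. Subsets
  of equal size are equivalent, and $T_n$ induces the symmetric group
  $S_k$ on $[k]$. So $([n],T_n)$ is covered by
  \[
    \ov{([2],S_2)}\wr\ov{([3],S_3)}\wr\dots\wr\ov{([n],S_n)}.
  \]
  This is exactly the holonomy decomposition. Local divisors give the
  same groups, acting on the larger sets $[k]\cup S_k$;
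  see~\cite[Example~3.3]{DKS12}. \EEX
\end{example}

\begin{example}
  One register for each size, as in the weak form of the theorem, would
  not control the groups. Let $X=\{1,2,3,4\}$ and $M=\{1,a,b\}$, where
  $a$ and $b$ fix $3$ and $4$, and
  \[
    a\colon 1\mapsto3,\ 2\mapsto4,\qquad
    b\colon 1\mapsto4,\ 2\mapsto3.
  \]
  All elements of $M$ are idempotent, so no non-trivial group divides
  $M$. Yet $a$ and $b$ induce different bijections from $B=\{1,2\}$ to
  $C=\{3,4\}$. If $B$ and $C$ shared a register, one of the two would
  act on it as a transposition. In our construction $B$ and $C$ lie in
  different classes, and both bijections become constant maps on the
  register of $C$. \EEX
\end{example}

\section{The Krohn-Rhodes decomposition}\label{sec:kr}

It remains to split the factors of Theorem~\ref{thm:main} into primes.
Actions which are not faithful are handled as in~\cite{DKS12}.

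\begin{theorem}[Krohn and Rhodes~\cite{KR65}]\label{thm:kr}
  Let $(X,M)$ be a finite transformation monoid. Then $(X,M)$ strongly
  divides a wreath product
  \[
    (X_1,M_1)\wr\dots\wr(X_\ell,M_\ell)
  \]
  in which every factor is the flip-flop or is $(S,S)$ for a
  non-trivial simple group $S$ dividing $M$.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:const} to each factor in Theorem~\ref{thm:main},
  and substitute by Lemma~\ref{lem:subst}. Every simple group that
  occurs divides some $G_i$, and hence divides $M$. So $(X,M)$ is
  covered by a wreath product of the required form. If $(X,M)$ is
  faithful, Lemma~\ref{lem:faithful} finishes the proof.

  In general, let $M$ act on $X\times M$ by $(x,m)a=(x,ma)$. This
  action is faithful, so it has a strong division $(\varphi,\psi)$ into
  a wreath product of the required form. The map $(x,m)\mapsto xm$ is
  onto $X$ and commutes with the action of $M$. Composing $\varphi$
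  with it and keeping $\psi$ gives a strong division for $(X,M)$.
\end{proof}

Since the registers are indexed by classes of subsets, the factors are
easy to count.

\begin{corollary}\label{cor:count}
  In Theorem~\ref{thm:kr} one can achieve
  \[
    \ell\le 2^{\abs M+1}\clog{\abs M}+\clog{\abs X}.
  \]
  If $(X,M)$ is faithful, one can also achieve
  $\ell\le 2^{\abs X}\bigl(\clog{\abs X}+\log_2\abs M\bigr)$.
\end{corollary}

\begin{proof}
  We have $r<2^{\abs X}$, $\abs{R_i}\le\abs X$ and
  $\abs{G_i}\le\abs M$. So Lemma~\ref{lem:const} gives the second
  bound. For the first, observe that the faithful action on $X\times M$
  used above is covered by $(M,M)\wr\ov{(X,\{1\})}$ via the identity
  map. The second bound applies to $(M,M)$, and $\ov{(X,\{1\})}$ needs
  $\clog{\abs X}$ flip-flops. Substitute by Lemma~\ref{lem:subst} and
  conclude as before.
\end{proof}

\begin{remark}
  The first bound is smaller than the bound
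  $\abs M(\abs M+\abs X)2^{\abs M}$ of~\cite[Corollary~4.2]{DKS12},
  because $2\clog{\abs M}\le\abs M^2$ and $\clog{\abs X}<\abs X$. The
  second is singly exponential in $\abs X$, because
  $\abs M\le\abs X^{\abs X}$ for a faithful action. A bound of this
  kind is also provided by the holonomy theorem. We do not claim to
  match the holonomy decomposition in individual cases: if $M$ has few
  images, then using all subsets is wasteful. \EEX
\end{remark}

\section{Appendix: Proofs of the standard lemmas}

Both lemmas are well known. The proof of the second is the classical
coset argument for groups, arranged so that it takes care of the
constants at the same time.

\medskip\noindent\textbf{Lemma~\ref{lem:subst}:}
In a wreath product covering $(X,M)$, a factor may be replaced by the
factors of a wreath product $V$ which covers it.

\begin{proof}
  Let the factor be $(Z_i,N_i)$, and let $\theta\colon Y\to Z_i$ be its
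  covering by $V$. Fix a cover in $V$ for each element of $N_i$. In the
  new product, register $i$ is replaced by a block of registers with
  contents $y\in Y$. Applying $\theta$ to this block is a surjection
  $\Theta$ from the new state set onto the old one.

  Take a cascade $(f_1,\dots,f_r)$ of the old product. Transform each
  register $j\ne i$ by $f_j$, reading $\theta(y)$ in place of $z_i$.
  Transform the block by the cover of $f_i(z_1,\dots,z_{i-1})$. This
  cover is a cascade on the block and depends only on the registers
  before the block. So we have defined a cascade of the new product,
  and it covers the given one with respect to $\Theta$. Hence $\Theta$
  is a covering, and we compose it with the covering of $(X,M)$.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:const}:}
$\ov{(R,G)}$ is covered by a wreath product of $\clog{\abs R}$
flip-flops and at most $\log_2\abs G$ factors $(S,S)$, where each $S$
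is a non-trivial simple group dividing $G$.

\begin{proof}
  We use induction on $\abs G$. If $G$ is trivial, take any surjection
  $\{0,1\}^d\to R$ with $d=\clog{\abs R}$. The identity and all
  constant maps on $\{0,1\}^d$ are cascades of $d$ flip-flops, and they
  cover the identity and all constant maps on $R$.

  Otherwise let $H$ be a maximal proper normal subgroup of $G$. Then
  $S=G/H$ is non-trivial and simple. Pick an element $t_s$ in each
  coset $s\in S$, and define a surjection
  $\varphi\colon S\times R\to R$ by $\varphi(s,x)=xt_s$. An element
  $g\in G$ is covered by
  \[
    (s,x)\mapsto(s',\,x\,t_s\,g\,t_{s'}^{-1}),
    \qquad\text{where } s'=s\cdot Hg,
  \]
  and here $t_s\,g\,t_{s'}^{-1}\in H$. The constant map with value $c$
  is covered by $(s,x)\mapsto(s,\,c\,t_s^{-1})$. So $\ov{(R,G)}$ is
  covered by $\ov{(R,H)}\wr(S,S)$. Since $\abs H\le\abs G/2$, induction
  and Lemma~\ref{lem:subst} complete the proof.
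\end{proof}

\end{document}
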